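# Three vertices decide the separation axiom $S_3$ in graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph satisfies $S_3$ if every geodesically convex set can be separated from every outside vertex by a halfspace. We prove that, in every connected graph, it suffices to separate the convex hulls of three vertices, and that two vertices do not suffice. Consequently, $S_3$-graphs can be recognized in polynomial time and their semispaces can be listed with polynomial delay. For finite metric spaces, by contrast, no bounded number of points suffices and recognition is coNP-complete. These results answer several questions of Chepoi.

## 1. Introduction

Graphs $G=(V,E)$ are simple and connected. They may be infinite, except in algorithmic statements. The *interval* between $u$ and $v$ is
$$I(u,v)=\{z: d(u,z)+d(z,v)=d(u,v)\}.$$
A set is *convex* if it contains the interval between any two of its points. We write $\langle S\rangle$ for the convex hull of $S$. A *halfspace* is a convex set with convex complement. A *semispace at $x$* is a maximal convex set missing $x$.

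The axiom $S_3$ says that for every convex set $C$ and every $x\notin C$, some halfspace contains $C$ and misses $x$. Define the *shadow* $x/S=\{z: x\in\langle S\cup\{z\}\rangle\}$, and consider two bounded conditions.

- $(\mathrm{Sep}_k)$: if $|S|\le k$ and $x\notin\langle S\rangle$, then some halfspace contains $S$ and misses $x$.
- $(\mathrm{Sh}_k)$: if $|S|\le k$, then $x/S$ is convex for every $x$.

These definitions make sense in any metric space. For an edge $xy$ of a graph, put $W(x,y)=\{z:d(z,x)<d(z,y)\}$.

### Previous results

The axiom $S_3$ is equivalent to $(\mathrm{Sep}_k)$ for all $k$, and also to $(\mathrm{Sh}_k)$ for all $k$ [1, Proposition 4]. Chepoi [1] proved the following for graphs.

- It suffices to test the "maximal proximal sets" (Theorem 6). Under the triangle condition (TC), these are maximal cliques with one vertex removed (Theorem 8). In both cases the test sets have unbounded size and may be exponentially many.
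- A *meshed* graph is $S_3$ if and only if it avoids five induced subgraphs (Theorem 15). This gives polynomial recognition for meshed graphs.
- The semispaces of an $S_3$-graph *satisfying (TC)* can be listed in output-polynomial time (Theorem 9).

Bounded criteria are also known for bipartite graphs and for join-hull commutative spaces; see [1, §2]. The stronger axiom $S_4$ has a bounded criterion in all graphs, namely the Pasch axiom [2].

Chepoi asked whether $S_3$ has a bounded criterion [1, Questions 1 and 4], and what the complexity of recognizing it is (Question 2). He expected that there is no such criterion and that recognition is hard, already for graphs. Recognition was left open even under (TC) (Question 5). He also asked for an output-polynomial enumeration of the semispaces of any $S_3$-graph (Question 6).

More recently, $(\mathrm{Sh}_1)$ was studied in [4] and characterized within weakly modular graphs in [5]. Deciding whether two given sets can be separated by a halfspace is NP-complete in general graphs [8]. Nair [6] solved this problem in polynomial time for weakly bridged graphs, pseudo-modular graphs and basis graphs of matroids, all of which satisfy (TC). To my knowledge, the questions above have remained open.

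### New results

For an ordered pair of adjacent vertices $y,x$, let $\mathcal H(y,x)$ be the family of halfspaces containing $y$ and missing $x$. Let $\Gamma(y,x)$ be the graph on $V\setminus W(x,y)$ in which distinct $a,b$ are adjacent when $x\notin\langle y,a,b\rangle$.

**Theorem 1.** *For every graph, the conditions $S_3$, $(\mathrm{Sep}_3)$ and $(\mathrm{Sh}_3)$ are equivalent. If they hold and $|V|\ge2$, then the semispaces are exactly the maximal cliques of the graphs $\Gamma(y,x)$.*

Thus $S_3$ is equivalent to the seven-point condition
$$w\in I(u,v),\quad x\in\langle a,b,c,u\rangle\cap\langle a,b,c,v\rangle\quad\Longrightarrow\quad x\in\langle a,b,c,w\rangle. \tag{1}$$

The *majority* of three sets consists of the elements lying in at least two of them.

**Theorem 2.** *If $G$ satisfies $(\mathrm{Sep}_2)$, then every $\mathcal H(y,x)$ is closed under majority. If $G$ is also finite, then $\mathcal H(y,x)$ is the solution set of a 2-CNF formula computable in polynomial time.*

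Besides $S_3$-graphs, Theorem 2 covers all graphs that embed isometrically in $\ell_1$. Indeed, each coordinate is monotone along geodesics, so its threshold sets are halfspaces. If $z\notin I(a,b)$, one of them separates $z$ from $\{a,b\}$.

**Corollary 3.**

1. *One can decide in $O(n^7)$ time whether an $n$-vertex graph is $S_3$.*
2. *The semispaces of any finite $S_3$-graph can be listed without repetition with polynomial delay.*
3. *In finite graphs satisfying $(\mathrm{Sep}_2)$, halfspace separation of two given sets is decidable in polynomial time, and the halfspaces can be listed with polynomial delay.*

The last two results show the limits of Theorem 1.

**Proposition 4.** *The Petersen graph satisfies $(\mathrm{Sep}_2)$ but not $S_3$. It is an isometric subgraph of an $S_3$-graph, so $S_3$-graphs have no characterization by forbidden induced or isometric subgraphs.*

**Theorem 5.** *Deciding $S_3$ is coNP-complete for finite metric spaces with nonzero distances in $\{2,3,4\}$. For every $k$, some such space satisfies $(\mathrm{Sep}_k)$ and $(\mathrm{Sh}_k)$ but not $S_3$.*

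Together these settle Questions 1(b), 2 and 4 of [1], both for graphs and for convexities of arity two, as well as Questions 5 and 6. Proposition 4 also refutes the conjecture that all partial Johnson graphs are $S_3$ (Question 10). The number three is optimal in $(\mathrm{Sep}_3)$. I do not know whether $(\mathrm{Sh}_2)$ already implies $S_3$.

The scheme of fixing an edge, closing under shadows and solving a 2-SAT instance comes from [1, §8] and [6, 7]. The main new ingredient is Proposition 9, which makes this scheme work without (TC).

## 2. Tame graphs

A convex set containing $y$ but not its neighbour $x$ misses $W(x,y)$. Moreover, if $C\neq\emptyset$ and $z\notin C$, then the last edge $xy$ of a shortest path from $z$ to $C$ satisfies
$$y\in C,\qquad x\notin C,\qquad z\in W(x,y). \tag{2}$$

**Lemma 6** (cf. [1, Proposition 4])**.** *In any metric space, $(\mathrm{Sep}_{k+1})$ implies $(\mathrm{Sh}_k)$.*

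*Proof.* Let $|S|\le k$ and $z\notin x/S$. Some halfspace contains $S\cup\{z\}$ and misses $x$, and it is then disjoint from $x/S$. So $x/S$ is an intersection of complements of halfspaces. ∎

Call a graph *tame* if, for all vertices,
$$p\in I(a,q)\cap\langle a,z,z'\rangle,\quad b\in I(q,z)\cap I(q,z')\quad\Longrightarrow\quad p\in I(a,b). \tag{T}$$
Tame graphs have three further properties.

- **(T1)** If $p\in\langle a,b,z\rangle$ and $b\in I(p,z)$, then $p\in I(a,b)$. Take $q=p$ and $z'=b$ in (T).
- **(T2)** Intervals are convex. Take $z=b$ in (T1).
- **(T3)** $W(p,a)$ is convex for every edge $pa$. Take $z=z'$ in (T).

**Lemma 7.** *A graph satisfying $(\mathrm{Sep}_2)$ or $(\mathrm{Sh}_2)$ is tame.*

*Proof.* Either condition implies $(\mathrm{Sh}_1)$. We first recall why this forces intervals to be convex ([1, Lemma 2], [5, Lemma 1]).

Take a nonconvex $I(u,v)$ with $d(u,v)$ minimum. There are $y,r\in I(u,v)$ and a neighbour $z$ of $y$ in $I(y,r)\setminus I(u,v)$. Necessarily $y\ne u,v$. Since $z\notin I(u,v)$, we may assume $d(z,v)>d(y,v)$, so $y\in I(z,v)$. The convex set $z/\{u\}$ contains $z$ and $v$, and hence $y$. By minimality, $z\in\langle u,y\rangle=I(u,y)\subseteq I(u,v)$, a contradiction.

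Now assume the hypotheses of (T). It suffices to show $p\in\langle a,b\rangle$.

Suppose $(\mathrm{Sep}_2)$ holds and $p\notin\langle a,b\rangle$. Take a halfspace $H$ containing $a,b$ and missing $p$. Then $q\notin H$. As $V\setminus H$ is convex and $b\in H$, we get $z,z'\in H$. Hence $p\in H$, a contradiction.

Suppose $(\mathrm{Sh}_2)$ holds. The set $p/\{a,z'\}$ contains $q$ and $z$, and hence $b$. Therefore $p/\{a,b\}$ contains $z'$. It also contains $q$, and hence $b$. So $p\in\langle a,b\rangle$. ∎

A *rectangle* is a quadruple $(r_1,r_2,r_3,r_4)$, possibly with repetitions, such that $r_2,r_4\in I(r_1,r_3)$ and $r_1,r_3\in I(r_2,r_4)$. For induced 4-cycles, the following identity is Maurer's positioning condition [9].

**Lemma 8.** *In a tame graph, every rectangle and every vertex $z$ satisfy*
$$d(z,r_1)+d(z,r_3)=d(z,r_2)+d(z,r_4).$$

*Proof.* Let $\Delta(z)$ be the left side minus the right side. Both diagonals equal half the perimeter, so $\Delta(r_1)=0$.

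Let $z'$ be a neighbour of $z$ closer to $r_1$. Put $\phi_i=d(z',r_i)-d(z,r_i)\in\{-1,0,1\}$, so that $\phi_1=-1$. We claim that $\phi_1+\phi_3\le\phi_2+\phi_4$.

This is clear if $\phi_2,\phi_4\ge0$. Otherwise assume by symmetry that $\phi_2=-1$. We need $\phi_3\le\phi_4$.

- If $\phi_4=-1$, then $r_3\in I(r_2,r_4)\subseteq W(z',z)$ by (T3). So $\phi_3=-1$.
- If $\phi_3=1$, then $z\in I(z',r_3)\subseteq\langle r_4,z',r_2\rangle$ and $z'\in I(z,r_2)$. By (T1), $z\in I(r_4,z')$. So $\phi_4=1$.
- In all other cases, $\phi_3\le0\le\phi_4$.

Thus $\Delta(z')\le\Delta(z)$. Walking from $z$ to $r_1$ gives $\Delta(z)\ge0$. The same argument for $(r_2,r_3,r_4,r_1)$ gives $\Delta(z)\le0$. ∎

We record a special case. Let $pq$ and $p'q'$ be edges with $p'\in W(p,q)$ and $q'\in W(q,p)$. Then $d(q,q')+1=d(p,q')\le d(p,p')+1$, and by symmetry $d(p,p')=d(q,q')$. Hence, in a tame graph,
$$(p,q,q',p')\text{ is a rectangle, and }\ W(q',p')=W(q,p). \tag{3}$$

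## 3. The key proposition

In this section $G$ is tame and $xy$ is a fixed edge. Put $A=W(x,y)$ and $B=W(y,x)$. Both sets are convex by (T3).

Call two sets $S,T$ *apart* if no interval with both ends in one of them meets the other. For example, disjoint convex sets are apart. The definition immediately gives the following.

> **Edge rule.** Let $S,T$ be apart, and let $pq$ be an edge with $p\in S$ and $q\in T$. Then $d(z,p)\le d(z,q)$ for $z\in S$, and $d(z,q)\le d(z,p)$ for $z\in T$.

We need a substitute for a pair of complementary halfspaces that is available before any halfspace is known to exist. A *barrier* is a pair $(P,Q)$ of convex sets with $y\in P$ and $x\in Q$ such that:

- **(B1)** $I(p,t)\cap Q=\emptyset$ for all $p\in P$ and $t\in B$;
- **(B2)** $W(q,p)\subseteq Q$ for every edge $pq$ with $p\in P$ and $q\in Q$.

By (B1) and the convexity of $P$, $B$ and $Q$, the sets $P\cup B$ and $Q$ are apart.

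**Proposition 9.** *Let $u,w,\dots,w^*,v$ be a geodesic of length at least two, where possibly $w=w^*$. Suppose there are barriers $(P,Q)$ and $(P^*,Q^*)$ with*
$$u\in P,\quad w\in Q,\qquad v\in P^*,\quad w^*\in Q^*.$$
*Then $x\in\langle y,u,v\rangle$.*

*Proof.* Call a geodesic *bad* if it satisfies the hypotheses but not the conclusion. The reverse of a bad geodesic is bad. Suppose that the given geodesic is bad.

**Step 1: four sets of vertices.** Put $C=\langle y,u,v\rangle$. Since $x\notin C$, the convex sets $C$ and $A$ are disjoint. So the edge rule applies to the three pairs
$$(P,Q),\qquad(C,A),\qquad(P^*\cup B,\,Q^*).$$
By (B2), $v\in Q$ and $u,w\in Q^*$. Thus $u$ and $w$ lie in neither $A$ nor $B$. The edge rule at $uw$ now gives
$$d(y,u)\le d(y,w)=d(x,w)\le d(x,u)=d(y,u), \tag{4}$$
so these four distances are equal. Split the convex sets $I(u,y)$ and $I(w,x)$ as follows:
$$U=I(u,y)\setminus B,\quad Y=I(u,y)\cap B,\quad M=I(w,x)\setminus A,\quad X=I(w,x)\cap A.$$
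A vertex of $U$ is at least as close to $x$ as to $y$, so $U\subseteq I(u,x)$ by (4). Likewise $M\subseteq I(w,y)$. Convexity now gives these containments.

| Set | First pair | Second pair | Third pair |
|---|---|---|---|
| $U$ | $P$ | $C$ | $Q^*$ |
| $Y$ | $P$ | $C$ | $B$ |
| $M$ | $Q$ | $C$ | $Q^*$ |
| $X$ | $Q$ | $A$ | $Q^*$ |
| $\{v\}$ | $Q$ | $C$ | $P^*$ |

A *rung* is an edge $pq$ with $p\in I(u,y)$ and $q\in I(w,x)$. Its type is $UM$, $YX$, $UX$ or $YM$, according to the sets containing its ends. Each of the next statements follows from the table by two applications of the edge rule.

- **(a)** Every vertex of $U\cup M\cup\{v\}$ is equidistant from the ends of each $YX$-rung.
- **(b)** Every vertex of $M\cup\{v\}$ is equidistant from the ends of each $UX$-rung.
- **(c)** Every vertex of $U\cup\{v\}$ is equidistant from the ends of each $YM$-rung.

Since $P\cap Q=\emptyset$, we have $U\subseteq I(u,x)\setminus I(w,x)$ and $M\subseteq I(w,y)\setminus I(u,y)$. With (4) and (3), this gives:

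- **(d)** $U\subseteq W(u,w)$ and $M\subseteq W(w,u)$. Every $UM$-rung $u'w'$ satisfies $v\in W(w,u)=W(w',u')$.

Call rungs $pq$ and $p'q'$ *$k$-orthogonal* if all four distances between $\{p,q\}$ and $\{p',q'\}$ equal $k$. By (a) and the calculation in (4), any $UM$-rung and any $YX$-rung are $k$-orthogonal for some $k$.

**Step 2: switching orthogonal rungs.** Let $pq$ and $p'q'$ be $k$-orthogonal. On a geodesic from $p$ to $q'$, let $\bar q$ be the first vertex in $W(q',p')$. It differs from $p$. Let $\bar p$ be its predecessor, and put $i=d(p,\bar p)$.

We have $d(\bar p,p')\le d(\bar p,q')=k-i$. Therefore $\bar p\in I(p,p')\subseteq I(u,y)\subseteq P$. By (B2), $\bar q\in Q$, so the edge rule gives
$$d(q,\bar q)\le d(q,\bar p)\le i+1.$$
As $d(\bar q,q')=k-i-1$ and $d(q,q')=k$, both inequalities are equalities. Thus $\bar q\in I(q,q')\subseteq I(w,x)$ and $p\in I(q,\bar p)$. In particular, $\bar p\bar q$ is a rung.

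Among $U,Y,M,X$, the vertex $\bar p$ lies in the same set as $p$, and $\bar q$ lies in the same set as $q'$:

- If $p\in U$, then $\bar p\in I(p,q')\subseteq Q^*$.
- If $p\in Y$, then $\bar p\notin Q^*$, because $q\in Q^*$ and $p\in I(q,\bar p)$.
- If $q'\in M$, then $\bar q\in I(p,q')\subseteq C$.
- If $q'\in X$, then $\bar q\notin C$, because $p'\in C$ and $q'\in I(p',\bar q)$.

Exchanging the roles of the two rungs gives a rung $\bar p'\bar q'$ on a geodesic from $p'$ to $q$. We call $(\bar p\bar q,\bar p'\bar q')$ a *switch* of the original pair. Switching turns the types $(UM,YX)$ into $(UX,YM)$, and conversely.

Put $j=d(p',\bar p')$. The routes from $\bar p$ to $\bar p'$ through $p$ and through $p'$ have lengths
$$i+(k-j)\quad\text{and}\quad(k-i)+j.$$
The routes from $\bar q$ to $\bar q'$ through $q$ and through $q'$ have lengths
$$(i+1)+(k-j-1)\quad\text{and}\quad(k-i-1)+(j+1).$$
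We conclude:

- **(e)** If the switch is $k'$-orthogonal, then $k'\le k$. If moreover $k'=k$, then $i=j$, and $(p,\bar p,p',\bar p')$ and $(q,\bar q,q',\bar q')$ are rectangles.

**Step 3: every bad geodesic satisfies $\langle x,y,u\rangle=\langle x,y,w\rangle$.** Choose a $UM$-rung $u_0w_0$ and a $YX$-rung $y_0x_0$ with $k=d(u_0,y_0)$ minimum. Such pairs exist, since $(uw,yx)$ is one. Switch them to obtain a $UX$-rung $u_1x_1$ and a $YM$-rung $y_1w_1$. By (b) and (c),
$$d(x_1,w_1)=d(u_1,w_1)=d(u_1,y_1)=:k'.$$
The edge rule for $(P,Q)$ at $y_1w_1$ shows that $d(x_1,y_1)\in\{k',k'+1\}$.

Suppose $d(x_1,y_1)=k'$. The new rungs are then $k'$-orthogonal. Switching again gives a $k''$-orthogonal pair of types $(UM,YX)$. By minimality and (e), $k\le k''\le k'\le k$. Hence $(u_0,u_1,y_0,y_1)$ and $(w_0,x_1,x_0,w_1)$ are rectangles. Lemma 8 and (a)–(c) give
$$\begin{aligned}
d(v,u_0)&=d(v,u_1)+d(v,y_1)-d(v,y_0)\\
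&=d(v,x_1)+d(v,w_1)-d(v,x_0)=d(v,w_0).
\end{aligned}$$
This contradicts (d).

Therefore $d(x_1,y_1)=k'+1$, so $u_1,w_1\in I(x_1,y_1)$. Also $(x,y,y_0,x_0)$ is a rectangle by (3). Let $D$ be a convex set containing $x$ and $y$.

- If $u\in D$, then $D$ contains $u_0,y_0,y_1\in I(u,y)$. It then contains, in turn, $x_0\in I(x,y_0)$, $x_1\in I(u_0,x_0)$, $w_1\in I(x_1,y_1)$, and $w\in I(u,w_1)$.
- If $w\in D$, then $D$ contains $w_0,x_0,x_1\in I(w,x)$. It then contains, in turn, $y_0\in I(y,x_0)$, $y_1\in I(y_0,w_0)$, $u_1\in I(x_1,y_1)$, and $u\in I(w,u_1)$.

The last membership in each case comes from (d). This completes Step 3. Applying it to the reversed geodesic also gives
$$w^*\in\langle x,y,v\rangle. \tag{5}$$

**Step 4: the contradiction.** If $t\in I(u,y)\cap B$, then $t\in\langle w,y,x\rangle$ by Step 3, and $y\in I(t,x)$. So $t\in I(w,y)$ by (T1). The same argument applies with $u$ and $w$ exchanged. Hence $Y=I(w,y)\cap B$.

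Choose $t\in Y$ farthest from $y$. Let $u'$ and $w'$ be neighbours of $t$ in $I(t,u)$ and $I(t,w)$, respectively. Neither lies in $B$, so $u'\in U$. Also $w'\in I(w,y)\setminus B\subseteq I(w,x)$ and $w'\in C$, so $w'\in M$.

The distinct vertices $u',w'$ lie in the convex set $Q^*$, and their common neighbour $t$ does not. So they are adjacent. By (d) and (c),
$$d(v,u')-1=d(v,w')=d(v,t). \tag{6}$$

We have $w^*\in I(v,w)\cap\langle v,x,y\rangle$ by (5), and $w'\in I(w,x)\cap I(w,y)$. So (T) gives $w^*\in I(v,w')$. This has two consequences.

First, there is a geodesic $u',w',\dots,w^*,v$. It is bad, with the same barriers, because $\langle y,u',v\rangle\subseteq C$. By Step 3,
$$u'\in\langle x,y,w'\rangle. \tag{7}$$

Second, (B1) for $(P^*,Q^*)$ gives $w^*\notin I(v,t)$. Hence $d(w^*,t)\ge d(v,t)=d(w^*,w')+1$, and so
$$w'\in I(w^*,t). \tag{8}$$

The hull $\langle x,t,v\rangle$ contains $y$, since $t\in B$. By (5), (8) and (7), it contains in turn $w^*$, $w'$ and $u'$. By (6), $t\in I(u',v)$. Therefore (T1) gives $u'\in I(x,t)$. But $u'\ne t$ and
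$$d(x,u')=d(y,u')=d(y,t)+1=d(x,t),$$
a contradiction. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 2

The *closure* of a pair of sets $(S,T)$ is the least pair of convex sets $P\supseteq S$, $Q\supseteq T$ such that $W(p,q)\subseteq P$ and $W(q,p)\subseteq Q$ for every edge $pq$ with $p\in P$, $q\in Q$. In a finite graph it is computed in polynomial time by adding forced vertices. Call $(S,T)$ *refuted* if $P\cap Q\ne\emptyset$.

If a halfspace $H$ contains $S$ and misses $T$, then $P\subseteq H$ and $Q\subseteq V\setminus H$, so $(S,T)$ is not refuted. If $y\in S$, $x\in T$ and $(S,T)$ is not refuted, then its closure is a barrier, because $B\subseteq P$.

By Lemma 7, $G$ is tame. Let $H$ be any set containing $y$ and missing $x$.

**Claim.** *$H$ is a halfspace if and only if $(F\cap H,F\setminus H)$ is unrefuted for every set $F=\{x,y,a,b\}$ with $a,b\in V$.*

Necessity was just shown. The condition is symmetric under complementing $H$ and exchanging $x$ with $y$. So for sufficiency we need only prove that $H$ is convex.

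If it is not, there is a geodesic $u,w,\dots,w^*,v$ with $u,v\in H$ and $w,w^*\notin H$. The closures of $(\{y,u\},\{x,w\})$ and $(\{y,v\},\{x,w^*\})$ are barriers. Proposition 9 gives $x\in\langle y,u,v\rangle$. Thus $(\{y,u,v\},\{x\})$ is refuted, a contradiction. This proves the claim.

Use one Boolean variable for each statement "$a\in H$", with the values at $x$ and $y$ fixed. The claim forbids certain values of pairs of variables, so it provides the required 2-CNF formula.

Finally, on any set $\{x,y,a,b\}$, the majority of three members of $\mathcal H(y,x)$ agrees with one of them. By the claim, the majority is a halfspace. ∎

### Proof of Theorem 1

Clearly $S_3$ implies $(\mathrm{Sep}_3)$.

**$(\mathrm{Sep}_3)$ implies $(\mathrm{Sh}_3)$.** Let $S$ be finite and nonempty, and let $z\notin\langle S\rangle$. Choose $xy$ as in (2) for $C=\langle S\rangle$.

We show by induction on $|S'|$ that every $S'\subseteq S$ lies in a member of $\mathcal H(y,x)$. For $|S'|\le2$, apply $(\mathrm{Sep}_3)$ to $S'\cup\{y\}$. Otherwise choose distinct $s_1,s_2,s_3\in S'$ and members of $\mathcal H(y,x)$ containing the three sets $S'\setminus\{s_i\}$. Their majority contains $S'$, and it belongs to $\mathcal H(y,x)$ by Theorem 2.

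The halfspace obtained for $S$ misses $z$, since $z\in W(x,y)$. So $(\mathrm{Sep}_4)$ holds, and Lemma 6 gives $(\mathrm{Sh}_3)$.

**$(\mathrm{Sh}_3)$ implies $S_3$.** The graph is tame by Lemma 7. Fix an edge $xy$.

First, if $P=\langle y,a,b\rangle$ misses $x$, then $(P,Q)$ with $Q=x/P$ is a barrier:

- The set $Q=x/\{y,a,b\}$ is convex by $(\mathrm{Sh}_3)$, and it contains $x$.
- If $p\in P$ and $I(p,z)$ contains some $q\in Q$, then $x\in\langle P\cup\{q\}\rangle\subseteq\langle P\cup\{z\}\rangle$, so $z\in Q$. This gives (B2).
- By the same observation, a failure of (B1) would put some $t\in B$ in $Q$. Then $y\in I(x,t)\subseteq Q$, which means $x\in P$, a contradiction.

Now let $K$ be a maximal clique of $\Gamma(y,x)$. By (T2), $x\notin\langle y,a\rangle$ for every vertex $a$ of $\Gamma(y,x)$. Hence $y\in K$ and $x\notin K$, and
$$z\notin K\iff x\in\langle y,s,z\rangle\ \text{ for some }s\in K. \tag{9}$$

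*The set $K$ is convex.* Suppose a geodesic $z_0,\dots,z_m$ has its ends in $K$ but leaves $K$. By (9), there is $s\in K$ with $x\in\langle y,s,z_l\rangle$ for some $l$. Let $i$ and $j$ be the least and greatest such indices $l$ for this $s$. Then $0<i\le j<m$.

The sets $P=\langle y,s,z_{i-1}\rangle$ and $P^*=\langle y,s,z_{j+1}\rangle$ miss $x$, while $z_i\in x/P$ and $z_j\in x/P^*$. Proposition 9 gives
$$x\in\langle y,z_{i-1},z_{j+1}\rangle\subseteq\langle y,z_0,z_m\rangle.$$
This is impossible because $z_0,z_m\in K$.

*The set $V\setminus K$ is convex.* Let $u,v\notin K$. By (9), there are $s,s'\in K$ with $u,v\in x/\{y,s,s'\}$. This shadow is convex by $(\mathrm{Sh}_3)$. It is disjoint from $K$, since $K$ is convex and misses $x$. Hence $I(u,v)\cap K=\emptyset$.

So every maximal clique of $\Gamma(y,x)$ belongs to $\mathcal H(y,x)$. Conversely, every convex set containing $y$ and missing $x$ is a clique of $\Gamma(y,x)$. The maximal cliques are therefore exactly the semispaces at $x$ that contain $y$.

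Finally, let $C\ne\emptyset$ be convex and let $z\notin C$. Choose $xy$ as in (2). Extend $C$ to a maximal clique $K$ of $\Gamma(y,x)$, using Zorn's lemma if necessary. Then $K$ is a halfspace containing $C$ and missing $z$, which proves $S_3$. If $C$ is a semispace at $z$, then $C=K$. So every semispace arises in the stated way. ∎

## 5. Algorithms: proof of Corollary 3

**Recognition.** Once all distances are known, a hull can be computed in $O(n^3)$ time by processing each pair of its vertices once. Compute the hulls of all quadruples, and check (1) for all $7$-tuples. This takes $O(n^7)$ time.

**Separation.** A halfspace separating two nonempty sets belongs to some $\mathcal H(y,x)$. For each ordered edge, add unit clauses for the two sets to the formula of Theorem 2 and solve 2-SAT.

**Enumeration.** Maximal cliques can be listed with polynomial delay [10]. So can the solutions of a 2-CNF formula, by backtracking with a satisfiability test. By Theorems 1 and 2, it remains to list a union $\mathcal F_1\cup\dots\cup\mathcal F_r$ without repetition. Here $r\le2|E|$, and each family has polynomial-delay enumeration and a polynomial membership test. The trivial halfspaces $\emptyset$ and $V$ are printed separately.

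We use the standard method for unions [11]. Recursively construct an enumerator for $\mathcal F'=\mathcal F_2\cup\dots\cup\mathcal F_r$. Run through $\mathcal F_1$. Print the current member if it is not in $\mathcal F'$, and otherwise print the next member of $\mathcal F'$ instead. The second case occurs $|\mathcal F_1\cap\mathcal F'|$ times, so a next member always exists. At the end, print the rest of $\mathcal F'$. Each level of recursion adds a polynomial amount to the delay. ∎

## 6. The Petersen graph: proof of Proposition 4

The Petersen graph embeds isometrically in the Johnson graph $J(6,3)$; see [3]. Explicitly, take the triples
$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.$$
Joining triples that share two elements gives the Petersen graph, and all other pairs share exactly one element. So the graph embeds isometrically in $\ell_1$ and satisfies $(\mathrm{Sep}_2)$.

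Let $N$ be the closed neighbourhood of a vertex $r$. It is convex because the girth is five. Its complement is a 6-cycle, each vertex of which has exactly one neighbour in $N$.

Let $zz'$ be an edge of this cycle, and let $q$ be the neighbour of $z'$ in $N$. Then $z'\in I(z,q)$. Going round the cycle, we see that the only convex set properly containing $N$ is $V$. But $N$ is not a halfspace, because each neighbour of $r$ lies between its two neighbours outside $N$. So $S_3$ fails.

On the other hand, $J(6,3)$ is the basis graph of a uniform matroid, and basis graphs of matroids are $S_3$ [1, §7.1]. ∎

The Petersen graph is listed as an $S_3$-graph in [1, Example 5]. That example overlooks the semispaces $N$.

## 7. Metric spaces: proof of Theorem 5

A finite space fails $S_3$ exactly when it has a semispace with nonconvex complement. Such a certificate can be checked in polynomial time, so the problem is in coNP.

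For hardness we use the NP-complete problem Monotone SAT [12], in which each clause has only positive or only negative literals. We may assume that the clauses are nonempty and that both kinds occur. After repeating clauses, there are positive clauses $K_1^+,\dots,K_m^+$ and negative clauses $K_1^-,\dots,K_m^-$, with $m\ge2$. Regard the clauses as pairwise disjoint sets of *occurrences* of literals.

**The space.** Its points are the occurrences, two points $r$ and $x$, and points $c_i^\sigma$ for $0\le i<m$ and $\sigma\in\{+,-\}$. Put $c_m^+=c_m^-=x$. Consider the following triples, written as (end, middle, end):

1. $(c_{i-1}^\sigma,c_i^\sigma,o)$ for $1\le i\le m$ and $o\in K_i^\sigma$;
2. $(o,x,o')$ for occurrences $o,o'$ of opposite literals;
3. $(c_0^+,r,c_0^-)$.

Put the middle of each triple at distance $2$ from its ends, and put the two ends at distance $4$. All other nonzero distances are $3$. No pair receives two values, and the triangle inequality is automatic.

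An occurrence in $K_i^\sigma$ is at distance $2$ only from $c_i^\sigma$ and possibly $x$. The point $c_0^\sigma$ is at distance $2$ only from $r$ and $c_1^\sigma$. Also, $d(c_{i-1}^\sigma,x)=2$ only for $i=m$. Hence the listed triples are the only nontrivial betweenness relations. So a set $D$ is a halfspace exactly when both of the following hold:

- every triple with both ends in $D$ has its middle in $D$;
- every triple with its middle in $D$ has an end in $D$.

**Claim.** *A convex set $S$ and a point $z\notin S$ are inseparable if and only if $z=x$, $r\in S$, and $S$ meets every clause.*

Suppose these three conditions hold. A halfspace containing $S$ contains some $c_0^\sigma$. It then contains $c_1^\sigma,\dots,c_m^\sigma=x$.

Suppose they do not all hold. We construct a halfspace $D$ containing $z$ and missing $S$. For $c_i^\sigma\notin S$, let $h$ be the largest index in $\{1,\dots,i\}$ with $K_h^\sigma\cap S=\emptyset$. If there is none, put $h=0$ and $K_0^\sigma=\emptyset$. Define
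$$D_i^\sigma=\{c_h^\sigma,\dots,c_i^\sigma\}\cup K_h^\sigma.$$
This set misses $S$: if $c_l^\sigma\in S$ with $h\le l<i$, convexity would force $c_i^\sigma\in S$. Now choose $D$ as follows.

- If $z$ is an occurrence, take $D=\{z\}$.
- If $z=r$, some $c_0^\sigma$ lies outside $S$. Take $D=\{r,c_0^\sigma\}$.
- If $z=c_i^\sigma$ with $i<m$, take $D=D_i^\sigma$.
- If $z=x$, take $D_m^+\cup D_m^-$ together with all occurrences outside $S$. Add $r$ if this set contains both $c_0^+$ and $c_0^-$. In that event $S$ meets every clause, so $r\notin S$.

In the first three cases, $D$ contains both ends of no triple, and every triple with its middle in $D$ has an end in $D$. In the last case, triples of types 1 and 3 satisfy both conditions by construction. A triple of type 2 has its middle in $D$. It also has an end in $D$, because $S$ is convex and misses $x$. This proves the claim.

A convex set missing $x$ contains no two opposite occurrences. So if it meets every clause, the formula is satisfiable. Conversely, given a satisfying assignment, $r$ and the true occurrences form a convex set that misses $x$ and meets every clause. By the claim, the space is $S_3$ if and only if the formula is unsatisfiable. This proves coNP-completeness.

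Finally, take $2m$ unit clauses on distinct variables. This formula is satisfiable, so the space is not $S_3$. No occurrence is the middle of a triple, so the hull of fewer than $2m$ points cannot meet every clause. By the claim, $(\mathrm{Sep}_{2m-1})$ holds, and Lemma 6 gives $(\mathrm{Sh}_{2m-2})$. Since $m$ is arbitrary, the theorem follows. ∎
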